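\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\poly}{\mathop\mathrm{poly}}
\newcommand{\clique}{\textsc{Congested Clique}\xspace}

\title{Shortest Paths in the Congested Clique\\ without Emulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the results of Dory and Parter [PODC 2020, JACM 2022] on approximating distances in the \clique in $\poly(\log\log n)$ rounds. The proof gives stronger statements. For undirected $n$-vertex graphs, we deterministically compute:
\begin{itemize}
\item A $(1+\epsilon)$-approximation of multi-source shortest paths (MSSP) from $O(\sqrt n)$ sources in $O((\log\log n)^2+1/\epsilon)$ rounds, even with edge weights.
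\item A $2$-approximation of unweighted all-pairs shortest paths (APSP) in $O((\log\log n)^2)$ rounds.
\item A $(1+\epsilon,O(\log\log n))$-approximation of unweighted APSP in $O((\log\log n)^2/\epsilon)$ rounds.
\end{itemize}
Each vertex first learns its $\sqrt n$ nearest vertices, starting from a very crude spanner. After that, short Bellman--Ford explorations suffice. We need no emulator, recursive hopset or pseudorandom generator for DNF formulas. The only algorithms used as black boxes are routing and sparse matrix multiplication.
\end{abstract}

\section{Introduction}

In the \clique model, the $n$ vertices of a graph communicate in synchronous rounds, and every pair can exchange $O(\log n)$ bits per round. We study how many rounds they need to approximate their distances.

\paragraph{Polynomial and poly-logarithmic algorithms.}
Matrix multiplication gives exact APSP in a polynomial number of rounds \cite{CKKLPS}. Approximation brings this down to $\poly(\log n)$ rounds, as shown by Becker et al.\ \cite{BKKL} for one source, and by Censor-Hillel et al.\ \cite{CDKL} for MSSP and APSP.

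\paragraph{Sub-logarithmic algorithms.}
Let $\beta_0=O(\frac{\log\log n}{\epsilon})^{\log\log n}$. Dory and Parter \cite{DP} showed that in unweighted undirected graphs, $O(\frac{\log^2\beta_0}{\epsilon})$ randomized rounds suffice for $(1+\epsilon)$-MSSP from $O(\sqrt n)$ sources, for $(2+\epsilon)$-APSP, and for $(1+\epsilon,\beta_0)$-APSP. Their deterministic algorithms take $O((\log\log n)^4)$ additional rounds. They treat long distances with a sparse near-additive emulator, and short distances with filtered matrix multiplication and a hopset built scale by scale. To derandomize the emulator, they construct soft hitting sets using a pseudorandom generator for DNF formulas.

Later work increased the number of sources \cite{EN}, adapted the emulator and hopset approach to the MPC model \cite{DM}, and improved the derandomization \cite{CDMV}. Another line of work, based on nearest vertices and skeleton graphs, handles weighted graphs but loses a large constant factor \cite{BCCDL,CDMV,CQ}. To our knowledge, every proof of the three results above still goes through an emulator and a hopset.

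\begin{question}
Is there a direct route to these approximation guarantees in $\poly(\log\log n)$ rounds?
\end{question}

\subsection{Our Contributions}

We give such a route. All our algorithms are deterministic and use polynomial local computation. Throughout, graphs are undirected and $0<\epsilon<1$ need not be constant.

\paragraph{$(1+\epsilon)$-MSSP.} The first result allows polynomially bounded positive integer weights. The weighted case was left open in \cite{DP}.

\begin{theorem}\label{thm:mssp}
Given a weighted graph and a set $S$ of $O(\sqrt n)$ sources, a $(1+\epsilon)$-approximation of the $S\times V$ distances can be computed in $O((\log\log n)^2+1/\epsilon)$ rounds.
\end{theorem}

\paragraph{$2$-APSP.} The second result removes the $\epsilon$ from the factor $2+\epsilon$. Any factor below $2$ is as hard as Boolean matrix multiplication \cite{DHZ,KS}.

\begin{theorem}\label{thm:two}
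In unweighted graphs, a $2$-approximation of APSP can be computed in $O((\log\log n)^2)$ rounds.
\end{theorem}

\paragraph{$(1+\epsilon,\beta)$-APSP.} The third result lowers the additive term from $\beta_0$ to $O(\log\log n)$. Dory and Parter asked whether $\poly(\log n)$ is achievable, and suggested that this might be done without emulators.

\begin{theorem}\label{thm:add}
In unweighted graphs, a $(1+\epsilon,\beta)$-approximation of APSP with $\beta=O(\log\log n)$ can be computed in $O((\log\log n)^2/\epsilon)$ rounds.
\end{theorem}

Since $\log\beta_0=\Omega(\log\log n)$, these theorems imply the three shortest-path theorems of \cite{DP} for every $\epsilon$, in both their randomized and deterministic forms. We bypass the emulator construction of \cite{DP} and do not reprove it.

\subsection{Our Techniques}

\paragraph{Nearest vertices.}
Suppose that each vertex knows all distances up to a factor $a$. It lists the $\sqrt n$ vertices that seem closest, reads their lists, and updates its estimates. After $O(\log a+\log\log n)$ repetitions, the lists are exact. We can therefore afford $a=2^{O((\log\log n)^2)}$, and a spanner of such poor stretch is easy to build. We then choose $O(n/k)$ \emph{centers}, so that the distance from any vertex to a center is at most five times the distance to its $k$-th nearest vertex.

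\paragraph{Approximating shortest paths via centers.}
Walk along a shortest path, jumping in each step past the $k$ nearest vertices of the current position. If the steps are long, the path has few hops. If some step is short, a center is nearby, and a detour to it is cheap.

For MSSP we take $k=\sqrt n$ and make one detour every $O(1/\epsilon)$ steps. The table of estimates between centers has $O(n)$ entries, so every vertex can learn it and join the pieces locally. For near-additive APSP we use $k=2,4,16,\ldots,\sqrt n$ and make one detour per level. The errors of the levels add up, whereas in an emulator they multiply. This leaves only distances $O(\log\log n)$ for the $2$-approximation, and those can be explored one hop at a time.

\paragraph{Comparison to existing constructions.}
Most ingredients have precedents. The idea of recovering exact nearest vertices from approximate distances is due to Bui et al.\ \cite{BCCDL}. Section~\ref{sec:nearest} merges their hopset argument and the squaring of \cite{CDKL} into one induction. The spanner is Korhonen's sparsification scheme \cite{Kor}, with greedy spanners \cite{ADDJS} in place of spanning forests; see \cite{DFKL,CDMV} for better spanners. Our sampling lemma uses conditional expectations as in \cite{CPS}, and constant-round hitting sets with similar polynomial slack appear in \cite{CDMV}. The choice of centers follows the sample-and-gather pattern of ruling set algorithms \cite{CKPU,GP}.

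The MSSP algorithm combines skeleton graphs \cite{UY,Nan} with the detours familiar from Thorup--Zwick emulators and hopsets \cite{TZ,HP}. The near-additive algorithm is the cascade of Dor, Halperin and Zwick \cite{DHZ}, run on balls of doubly exponential sizes in place of degree classes. Such hierarchies are used sequentially in \cite{TZ,Gup}. The case analysis for the $2$-approximation is that of \cite{CDKL,DP}, with different thresholds. The new point is that, once the nearest vertices are known, the two short arguments of Sections~\ref{sec:mssp} and~\ref{sec:add} replace the hopset and the emulator.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
The input is a simple graph $G=(V,E)$, where $V=\{0,\ldots,n-1\}$ and $n$ exceeds a suitable constant. We write $\omega(u,v)$ for the weight of an edge ($\infty$ for a non-edge), $d(u,v)$ for the distance in $G$, and $D=\poly(n)$ for a known bound on all finite distances. For a graph $F$, let $d_F^h(u,v)$ be the least length of a $u$--$v$ path in $F$ with at most $h$ edges. An estimate $\delta$ is an \emph{$(\alpha,\beta)$-approximation} if $d\le\delta\le\alpha d+\beta$, and an \emph{$\alpha$-approximation} if $\beta=0$. Every estimate below is the length of a walk in $G$, so we only prove upper bounds. Logarithms are to base $2$.

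\paragraph{Model.}
Each vertex initially knows its incident edges, and must output the estimates that involve it. A \emph{word} has $O(\log n)$ bits. By Lenzen's routing theorem \cite{Len}, any set of messages in which each vertex sends and receives $O(n)$ words can be delivered deterministically in $O(1)$ rounds. In particular, any $O(n)$ words can be made known to everyone in $O(1)$ rounds: spread them evenly, and let each vertex broadcast its share.

\paragraph{Sparse matrix multiplication.}
We use min-plus products, $(P\star Q)[u,v]=\min_x\{P[u,x]+Q[x,v]\}$, of $n\times n$ matrices whose entries are $\infty$ or polynomially bounded nonnegative integers. Vertex $v$ holds row $v$, and transposing takes one round. A matrix has \emph{density} $b\ge1$ if it has at most $bn$ finite entries.

\begin{theorem}[{\cite[Theorem 8]{CDKL}}]\label{thm:mm}
Let $P$ and $Q$ have densities $b$ and $c$, and let all finite entries of $P$ lie in $\sigma$ known rows. If $bc\sigma=O(n^2)$, then $P\star Q$ can be computed deterministically in $O(1)$ rounds.\footnote{The cited bound is $O((bc\rho)^{1/3}/n^{2/3}+1)$ rounds when the product has exactly known density $\rho$. To make $\rho=\sigma$, write a huge finite number in place of each $\infty$ in row $0$ of $Q$, and in column $0$ of the $\sigma$ rows of $P$. Afterwards, reset the huge entries of the product to $\infty$.}
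\end{theorem}

We mostly apply this through the Bellman--Ford algorithm.

\begin{lemma}\label{lem:bf}
Let $F$ be a graph on $V$ with $O(cn)$ edges, where $c\ge1$, and let $T\subseteq V$ satisfy $c|T|^2=O(n^2)$. Suppose each $u\in T$ holds a vector $f_u$ of initial values. Then $\min_x\{f_u(x)+d_F^h(x,v)\}$ can be computed for all $u\in T$ and $v\in V$ in $O(h)$ rounds. In particular, so can $d_F^h(u,v)$.
\end{lemma}

\begin{proof}
Multiply the matrix with rows $f_u$ by the weight matrix of $F$, with zero diagonal, $h$ times in succession. Theorem~\ref{thm:mm} applies with $b=\sigma=|T|$.
\end{proof}

\paragraph{Spanners and hitting sets.}
The next two lemmas are proved from scratch in Section~\ref{sec:tools}.

\begin{lemma}\label{lem:spanner}
In $O(\log\log n)$ rounds, all vertices can learn a subgraph $H$ of $G$ with $d_H\le a\cdot d$, where $a=2^{O((\log\log n)^2)}$.
\end{lemma}

\begin{lemma}\label{lem:sample}
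Let $1\le k\le n$ and $s=k^{1/10}$. Suppose that some of the vertices $v$ hold a set $Y_v\subseteq V$ of size $k$. In $O(1)$ rounds, all vertices can learn a set $U$ of size $O(ns/k)$ such that $|Y_v\cap U|\ge s$ for all but $O(n/k)$ of the sets.
\end{lemma}

Adding to $U$ one element of each exceptional set gives a \emph{hitting set}, that is, a set meeting every $Y_v$. Its size is $O(n/k^{0.9})$.

From Lemma~\ref{lem:spanner}, everyone knows the components of $G$. We join them into a star by unit-weight bridges, added to both $G$ and $H$, and output $\infty$ for pairs from different original components. This changes no finite distance, so we assume that $G$ is connected.

\paragraph{The $k$ nearest vertices.}
Let $N_k(v)$ consist of the $k$ vertices $x$ with the lexicographically smallest pairs $(d(v,x),x)$. Let $\ell_k(v)$ be the largest distance from $v$ to a vertex of $N_k(v)$. Let $G_k$ be the undirected graph with an edge $\{v,x\}$ of weight $d(v,x)$ for every $v$ and every $x\in N_k(v)\setminus\{v\}$. It has at most $kn$ edges. We use three facts.
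\begin{enumerate}
\item[(N1)] If $d(v,x)<\ell_k(v)$, then $x\in N_k(v)$.
\item[(N2)] $\ell_k(u)\le d(u,v)+\ell_k(v)$.
\item[(N3)] If $x\in N_k(v)$ and $y$ is on a shortest $v$--$x$ path, then $y\in N_k(v)$ and $x\in N_k(y)$.
\end{enumerate}
The first is immediate. The second holds because the $k$ vertices of $N_k(v)$ are within $d(u,v)+\ell_k(v)$ of $u$. For the third, $y$ equals $x$ or is closer to $v$ than $x$ is. Moreover, by the triangle inequality, any vertex that precedes $x$ in the order of $y$ also precedes $x$ in the order of $v$.

\section{Nearest Vertices and Centers}

From now on, $K=\lceil\sqrt n\rceil$.

\subsection{Algorithm for the $\sqrt n$ nearest vertices}\label{sec:nearest}

\begin{theorem}\label{thm:nearest}
In a weighted graph, every vertex $v$ can learn $N_K(v)$ and its distances to these vertices in $O((\log\log n)^2)$ rounds.
\end{theorem}

Write $N=N_K$. Using the spanner of Lemma~\ref{lem:spanner}, each $v$ sets $\delta(v,x)=\min\{d_H(v,x),\omega(v,x)\}$ for all $x$. Then all vertices run $1+\lceil\log(a\ln 2D)\rceil$ phases of the following form.

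\begin{oframed}
\begin{enumerate}
\item Let $L(v)$ consist of the $K$ vertices $x$ with the smallest pairs $(\delta(v,x),x)$. View each of them as an arc $v\to x$ of length $\delta(v,x)$.
\item Vertex $v$ learns the arcs of $L(y)$ for every $y\in L(v)$. Note that $v\in L(v)$.
\item For each $x$, vertex $v$ lowers $\delta(v,x)$ to the length of a shortest $v$--$x$ path along these arcs, if that is smaller.
\end{enumerate}
\end{oframed}

Since $\delta\ge d$ at all times, the lists have the following property:
\begin{equation}\label{eq:list}
\text{if $x\in N(v)$ and $(\delta(v,y),y)\le(d(v,x),x)$, then $y\in L(v)$.}
\end{equation}
Indeed, every $z$ with $(\delta(v,z),z)\le(\delta(v,y),y)$ lies in $N(v)$, so there are at most $K$ such $z$. In particular, a vertex of $N(v)$ whose estimate is exact belongs to $L(v)$.

\begin{claim}\label{cl:phase}
After phase $j\ge1$, for every $v$ and every $x\in N(v)$, there is a vertex $y$ on a shortest $v$--$x$ path such that $\delta(v,y)=d(v,y)$ and $d(y,x)\le(1-1/a)^{2^{j-1}}d(v,x)$.
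\end{claim}

\begin{proof}
For $j=1$, let $v=x_0,x_1,\ldots$ be a shortest path to $x$, and let $y$ be its first vertex with $d(v,y)\ge d(v,x)/a$. Consider any $x_i$ before $y$. Initially $\delta(v,x_i)\le a\cdot d(v,x_i)<d(v,x)$, so $x_i\in L(v)$ by \eqref{eq:list}. Two applications of (N3) give $x_{i+1}\in N(x_i)$. The initial estimate of this edge is exact, so $x_{i+1}\in L(x_i)$. Thus $v$ learns the whole path up to $y$.

For the step from $j$ to $j+1$, apply the hypothesis to $(v,x)$ to get $y$. By (N3), $x\in N(y)$, so we can apply it to $(y,x)$ and get a vertex $z$. Again by (N3), $y\in N(v)$ and $z\in N(y)$. Both estimates are exact, so $y\in L(v)$ and $z\in L(y)$ in phase $j+1$. As $v,y,z,x$ lie in this order on a shortest path, $\delta(v,z)$ becomes exact. Finally, $d(z,x)\le(1-1/a)^{2^{j-1}}d(y,x)\le(1-1/a)^{2^j}d(v,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nearest}]
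After the last phase, Claim~\ref{cl:phase} gives $d(y,x)\le1/2$, so $y=x$. All estimates to $N(v)$ are therefore exact, and by \eqref{eq:list} they are the $K$ smallest ones.

There are $O((\log\log n)^2)$ phases, so it remains to implement Line 2 in $O(1)$ rounds. Each $v$ sends a request to every $y\in L(v)$, and $y$ broadcasts the number $c_y$ of its requests. Since $\sum_yc_y=nK$, we can allot $\lceil c_y/K\rceil$ helpers to each $y$, using no vertex more than twice. Vertex $y$ sends each helper its list and the names of at most $K$ requesters, and the helper forwards the list to them. In both steps, every vertex sends and receives $O(K^2)=O(n)$ words.
\end{proof}

We assume from here on that Theorem~\ref{thm:nearest} has been applied. For every $k\le K$, each vertex $v$ then knows $N_k(v)$ and $\ell_k(v)$, and after one more round it knows its edges in $G_k$.

\subsection{Choosing the centers}

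A hitting set for the sets $N_k(v)$ may need more than $O(n/k)$ vertices, which is too many for us. The excess disappears if we allow the centers to be a constant factor farther away.

\begin{lemma}\label{lem:centers}
For any $k\le K$, all vertices can learn in $O(1)$ rounds a set $A_k$ of size $O(n/k)$ such that every vertex $v$ is joined to $A_k$ by a path in $G_k$ with at most three edges and length at most $5\ell_k(v)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sample} to the sets $N_k(v)$. Call $v$ \emph{bad} if $|N_k(v)\cap U|<s$, and \emph{good} otherwise. The bad vertices announce themselves. Each good $u\in U$ publishes $\ell_k(u)$ and a set $R_u\subseteq N_k(u)\cap U$ of size $\lceil s\rceil$. This amounts to $O(s|U|)=O(n)$ words.

Everyone now scans the good vertices $u\in U$ in increasing order of $(\ell_k(u),u)$, and \emph{selects} $u$ if $R_u$ is disjoint from the sets of all previously selected vertices. At most $|U|/s=O(n/k)$ vertices are selected. Let $A_k$ consist of these and the $O(n/k)$ bad vertices.

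A bad vertex is itself in $A_k$. For a good vertex $v$, take $u\in N_k(v)\cap U$. If $u\in A_k$, we are done. Otherwise, there are a selected vertex $z$ with $\ell_k(z)\le\ell_k(u)$ and a vertex $y\in R_u\cap R_z$. By (N2), $\ell_k(u)\le2\ell_k(v)$. The walk $v,u,y,z$ in $G_k$ thus has length at most $\ell_k(v)+\ell_k(u)+\ell_k(z)\le5\ell_k(v)$.
\end{proof}

\section{Applications}

\subsection{$(1+\epsilon)$-approximation of multi-source shortest paths}\label{sec:mssp}

Theorem~\ref{thm:mssp} follows from Theorem~\ref{thm:nearest} and the next lemma with $h=\lceil10/\epsilon\rceil$.

\begin{lemma}\label{lem:mssp}
For any integer $h\ge1$ and any set $S$ of $O(\sqrt n)$ sources in a weighted graph, a $(1+10/h)$-approximation of the $S\times V$ distances can be computed in $O(h)$ rounds.
\end{lemma}

\begin{oframed}
\begin{enumerate}
\item Let $T=S\cup A_K$ and $F=G\cup G_K$. Compute $d_F^{4h+6}(u,v)$ for all $u\in T$ and $v\in V$.
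\item Make the values for $T\times T$ known to everyone.
\item Each $v$ outputs its distances from $S$ in the graph on $T\cup\{v\}$ that has these values as edge weights.
\end{enumerate}
\end{oframed}

\begin{proof}
Since $|T|=O(\sqrt n)$, Line 1 takes $O(h)$ rounds by Lemma~\ref{lem:bf} with $c=n$, and Line 2 takes $O(1)$ rounds.

Fix a shortest path $\pi$ from $u\in S$ to $v\ne u$, and set $x_0=u$. While $x_i\ne v$, let $x_{i+1}$ be the first vertex of $\pi$ after $x_i$ that is outside $N_K(x_i)$, or $v$ if there is none. Call the part of $\pi$ from $x_i$ to $x_{i+1}$ a \emph{step}. The predecessor of $x_{i+1}$ on $\pi$ is in $N_K(x_i)$, so a step can be traversed at its exact length by at most two edges of $F$. By (N1), every step except the last has length at least $\ell_K(x_i)$.

Group the steps, excluding the last, into consecutive blocks of exactly $h$. At most $h$ steps remain at the end, counting the last. In each block, mark the starting vertex $x$ of a shortest step. Then $\ell_K(x)$ is at most $1/h$ times the length of the block, so these values sum to at most $d(u,v)/h$.

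Now walk from $u$ to $v$ step by step, and at each marked vertex $x$ go to $A_K$ and back along the path of Lemma~\ref{lem:centers}. This detour costs at most $10\ell_K(x)$, so the walk has length at most $(1+10/h)d(u,v)$. Cut the walk at the center reached in each detour. Each piece consists of at most $2h$ steps and two half-detours, so it has at most $4h+6$ edges of $F$. It starts in $T$ and ends in $T\cup\{v\}$. Hence each piece is at least as long as the corresponding edge in Line 3.
\end{proof}

\subsection{$(1+\epsilon,\beta)$-approximation of APSP}\label{sec:add}

From now on $G$ is unweighted. Let $k_0=2$ and $k_{i+1}=\min\{k_i^2,K\}$, and let $r=O(\log\log n)$ be the first index with $k_r=K$. Let $T_0=V$, and $T_i=A_{k_i}$ for $1\le i\le r$. Thus $|T_i|=O(n/k_i)$ for all $i$. Put $h=\lceil20(r+1)/\epsilon\rceil$ and $\lambda=1+10/h$. We compute estimates $\delta_i$ on $T_i\times V$, from the top level down.

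\begin{oframed}
\begin{enumerate}
\item Compute a $\lambda$-approximation $\delta_r$ on $T_r\times V$ by Lemma~\ref{lem:mssp}.
\item For $i=r-1,\ldots,0$, let $F=G_{k_{i+1}}$, and compute for all $u\in T_i$ and $v\in V$
\[
\delta_i(u,v)=\min\Bigl\{d_F^{h+3}(u,v),\ \min_{z\in T_{i+1}}\bigl\{\delta_{i+1}(z,u)+d_F^{h+3}(z,v)\bigr\}\Bigr\}.
\]
\end{enumerate}
\end{oframed}

\begin{claim}\label{cl:cascade}
For all $u\in T_i$ and $v\in V$, we have $\delta_i(u,v)\le\lambda^{r-i+1}\bigl(d(u,v)+10(r-i)\bigr)$.
\end{claim}

\begin{proof}
The case $i=r$ is Line 1. Let $i<r$, assume the claim for $i+1$, and write $\ell=\ell_{k_{i+1}}$. We may assume that $d=d(u,v)\ge1$. Let $\rho=\lceil d/h\rceil$.

Walk backwards from $v$ along a shortest $u$--$v$ path. As long as the current vertex $y\ne u$ has $\ell(y)>\rho$, jump $\rho$ edges towards $u$, or to $u$ if it is nearer. By (N1), each jump is an edge of $F$. After at most $h$ jumps we stop at some vertex $w$.

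If $w=u$, then $\delta_i(u,v)=d$. Otherwise $\ell(w)\le\rho$, and Lemma~\ref{lem:centers} joins $w$ to some $z\in T_{i+1}$ by at most three edges of $F$ of total length at most $5\rho$. Hence $d_F^{h+3}(z,v)\le5\rho+d(w,v)$ and $d(z,u)\le5\rho+d(u,w)$. By induction,
\begin{align*}
\delta_i(u,v)&\le\lambda^{r-i}\bigl(d(u,w)+5\rho+10(r-i-1)\bigr)+5\rho+d(w,v)\\
&\le\lambda^{r-i}\bigl(d+10\rho+10(r-i-1)\bigr).
\end{align*}
Since $d+10\rho\le\lambda d+10$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
We have $\lambda^{r+1}\le e^{\epsilon/2}\le1+\epsilon$. By Claim~\ref{cl:cascade}, $\delta_0$ is a $(1+\epsilon,20r)$-approximation on $V\times V$.

Each iteration of Line 2 is an instance of Lemma~\ref{lem:bf}, with $f_u(u)=0$, with $f_u(z)=\delta_{i+1}(z,u)$ for $z\in T_{i+1}\setminus\{u\}$, and with $\infty$ elsewhere. The lemma applies because $k_{i+1}|T_i|^2=O(n^2)$. Together with Theorem~\ref{thm:nearest} and the choice of centers, this takes $O((\log\log n)^2+rh)=O((\log\log n)^2/\epsilon)$ rounds.
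\end{proof}

\subsection{$2$-approximation of APSP}

With $\epsilon=1/2$, the estimate $\delta_0$ above is a $2$-approximation for all pairs at distance at least $t=40r$. To handle closer pairs, let
\[
\Delta_1=\lceil n^{0.56}\rceil,\qquad \Delta_2=\lceil n^{0.36}\rceil,\qquad k=\lceil n^{0.32}\rceil.
\]
By Lemma~\ref{lem:sample}, we can find in $O(1)$ rounds:
\begin{itemize}
\item a set $Z_1$ of size $O(\sqrt n)$ that contains a neighbor of every vertex of degree at least $\Delta_1$;
\item a set $Z_2$ of size $O(n^{0.676})$ that contains a neighbor $z(x)$ of every $x$ of degree at least $\Delta_2$;
\item a set $Z_3$ of size $O(n^{0.712})$ that contains a vertex $p(u)\in N_k(u)$ for every $u$.
\end{itemize}
Each vertex broadcasts its choices of $z(\cdot)$ and $p(\cdot)$. Let $G'$ consist of the edges of $G$ with an endpoint of degree below $\Delta_1$, together with the edges $\{u,p(u)\}$ of weight $d(u,p(u))$. Put $F_1=G$ and $F_2=F_3=G'$.

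\begin{oframed}
\begin{enumerate}
\item For $j=1,2,3$, compute $d_{F_j}^t(z,v)$ for all $z\in Z_j$ and $v\in V$.
\item Let $X_1(u)=Z_1$, $X_2(u)=\{z(x):x\in N_k(u),\ \deg x\ge\Delta_2\}$ and $X_3(u)=\{p(u)\}$. For $j=1,2,3$, compute
\[
e_j(u,v)=\min_{z\in X_j(u)}\bigl\{d_{F_j}^t(z,u)+d_{F_j}^t(z,v)\bigr\}.
\]
\item Compute $e_4(u,v)$, the minimum of $d(u,x)+1+d(y,v)$ over all edges $\{x,y\}\in E$ with $x\in N_k(u)$, $y\in N_k(v)$ and $\deg x<\Delta_2$.
\item If $u,v$ are equal or adjacent, output their distance. Otherwise, output the least of $\delta_0(u,v)$ and all the values $e_j(u,v)$ and $e_j(v,u)$.
\end{enumerate}
\end{oframed}

The next two claims prove Theorem~\ref{thm:two}.

\begin{claim}
If $d=d(u,v)$ satisfies $2\le d<t$, then the output for $u,v$ is at most $2d$.
\end{claim}

\begin{proof}
Let $\pi$ be a shortest $u$--$v$ path. Each path from a vertex of $Z_j$ used below has at most $d+1\le t$ edges.

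\emph{Case 1: some vertex of $\pi$ has degree at least $\Delta_1$.} This vertex has a neighbor in $Z_1$, so $e_1(u,v)\le d+2\le2d$. In the remaining cases, all edges incident to $\pi$ belong to $G'$.

\emph{Case 2: $d(u,p(u))\le d/2$ or $d(v,p(v))\le d/2$.} By symmetry, assume the former. The edge $\{p(u),u\}$ followed by $\pi$ shows that $e_3(u,v)\le2d(u,p(u))+d\le2d$.

\emph{Case 3: both distances exceed $d/2$.} Let $x$ be the vertex of $\pi$ at distance $\lfloor d/2\rfloor$ from $u$, and let $y$ be the next one. Then $d(y,v)\le d/2$, so (N1) gives $x\in N_k(u)$ and $y\in N_k(v)$. If $\deg x<\Delta_2$, then $e_4(u,v)=d$. Otherwise $z(x)\in X_2(u)$, and $e_2(u,v)\le d+2\le2d$.
\end{proof}

\begin{claim}
Given $\delta_0$, the algorithm takes $O(\log\log n)$ rounds.
\end{claim}

\begin{proof}
Line 1 takes $O(t)$ rounds by Lemma~\ref{lem:bf}. Indeed, $n|Z_1|^2=O(n^2)$, while $G'$ has $O(\Delta_1n)$ edges and $\Delta_1|Z_j|^2=O(n^{1.984})$ for $j=2,3$.

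The other lines use Theorem~\ref{thm:mm} with $\sigma=n$, which requires the product of the two densities to be $O(n)$. Each $e_j$ in Line 2 is a product of matrices of densities $\max_u|X_j(u)|$ and $|Z_j|$. For $j=1,2,3$, these multiply to $O(n)$, $O(n^{0.996})$ and $O(n^{0.712})$, respectively.

In Line 3, $e_4=(B\star C)\star B^{\top}$. Here row $u$ of $B$ holds the distances to $N_k(u)$, and row $x$ of $C$ holds the edges of $x$ if $\deg x<\Delta_2$. All other entries are $\infty$. The matrices $B$, $C$, $B\star C$ and $B^\top$ have densities $k$, $\Delta_2$, $k\Delta_2$ and $k$. Since $k^2\Delta_2=O(n)$, both products take $O(1)$ rounds.
\end{proof}

\section{Deterministic Toolkit}\label{sec:tools}

It remains to prove the two lemmas from Section~\ref{sec:prelim}.

\subsection{A crude spanner}

\begin{proof}[Proof of Lemma~\ref{lem:spanner}]
Let $m=\lceil\log n\rceil$, $n'=2^m$, $J=\lfloor\log m\rfloor+1$ and $g_j=2^{\lfloor m/2^j\rfloor}$. Then $g_0=n'$, $g_J=1$ and $g_j/2\le g_{j+1}^2\le g_j$. Split $\{0,\ldots,n'-1\}$ into $g_j$ equal intervals, called \emph{$j$-groups}. We construct subgraphs $G=H_0\supseteq H_1\supseteq\cdots\supseteq H_J$ such that $H_j$ has at most $4n'/g_j$ edges between any two $j$-groups, equal or distinct. This holds for $j=0$, where the groups are singletons.

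The number of edges of $H_j$ between two $(j+1)$-groups is at most $(g_j/g_{j+1})^2\cdot4n'/g_j\le8n'$. There are at most $g_{j+1}^2\le2n$ pairs of such groups. So each vertex takes charge of at most two pairs and collects their edges, in $O(1)$ rounds. For each pair, it scans the edges by nondecreasing weight, and keeps an edge unless its endpoints are already joined by a path of at most $2m$ kept edges. The kept edges of all pairs form $H_{j+1}$. Each discarded edge is spanned by at most $2m$ edges that are no heavier, so $d_{H_{j+1}}\le2m\cdot d_{H_j}$.

The edges kept for one pair form a graph on $\nu\le2n'/g_{j+1}$ vertices with no cycle of at most $2m$ edges. Suppose it had more than $2\nu$ edges. Repeatedly deleting vertices of degree at most $2$ would leave a nonempty subgraph of minimum degree at least $3$. A breadth-first search of depth $m$ in that subgraph would reach more than $2^m\ge n$ vertices, which is impossible. Hence at most $4n'/g_{j+1}$ edges are kept, as required.

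Finally, $H=H_J$ has at most $4n'=O(n)$ edges, so everyone can learn it. Its stretch is at most $a=(2m)^J=2^{O((\log\log n)^2)}$.
\end{proof}

\subsection{Derandomization of sampling}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Fix a prime $q\in[n,2n]$, and let $\tau=\lceil2sq/k\rceil$. If $\tau\ge q$, then $k=O(1)$ and $U=V$ works. Otherwise, for residues $\alpha\ne0$ and $\gamma$ modulo $q$, let
\[
U_{\alpha,\gamma}=\{x\in V:(\alpha x+\gamma)\bmod q<\tau\}.
\]
This set has at most $\tau=O(ns/k)$ elements. Say that $Y_v$ \emph{fails} if $|Y_v\cap U_{\alpha,\gamma}|<s$.

A uniformly random pair $(\alpha,\gamma)$ maps any two distinct vertices to a uniformly random pair of distinct residues. The events $x\in U_{\alpha,\gamma}$ therefore have probability $\tau/q$ and nonpositive covariances. It follows that $|Y_v\cap U_{\alpha,\gamma}|$ has mean $\mu=k\tau/q\ge2s$ and variance at most $\mu$. By Chebyshev's inequality, $Y_v$ fails with probability at most $4/\mu\le2/s$.

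Given any subfamily of the sets, we can find in $O(1)$ rounds a pair $(\alpha,\gamma)$ for which at most a $2/s$ fraction of them fail. Put each vertex in charge of at most two values of $\alpha$. For every $\alpha$, the owner of each set in the subfamily reports the number of values $\gamma$ for which its set fails. The totals are broadcast, and the $\alpha$ with the least total is fixed. Then $\gamma$ is fixed in the same way. Neither choice increases the expected number of failures.

Do this ten times, each time for the sets that have failed in all previous attempts, and let $U$ be the union of the ten samples. Then $|U|\le10\tau$, and at most $n(2/s)^{10}=1024n/k$ sets have fewer than $s$ elements in $U$.
\end{proof}

\section{Discussion}

We used a crude spanner to keep the proof elementary. The deterministic constant-round spanner of \cite{CDMV} has $O(n)$ edges and stretch $a=O(\log n)$. With it, the algorithm of Section~\ref{sec:nearest} needs only $O(\log\log n)$ phases, and Theorem~\ref{thm:mssp} holds with $O(\log\log n+1/\epsilon)$ rounds.

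For APSP, both the additive term and the remaining round complexity come from the $O(\log\log n)$ levels of Section~\ref{sec:add}. We do not know whether a $(1+\epsilon,O(1))$-approximation is possible in $\poly(\log\log n)$ rounds. We also do not know whether the factor $2$, or $2+\epsilon$, can be reached in that many rounds for weighted APSP.

\end{document}
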